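# The Bieberbach conjecture in several complex variables is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong conjectured that the degree-$m$ Taylor term of a normalized starlike map of the polydisc has norm at most $m$. Graham, Hamada and Kohr conjectured the corresponding bound, in terms of supporting functionals, for the unit ball of any norm on $\mathbb C^n$. We disprove both conjectures. The bound fails in degree three on the polydisc and on the Euclidean ball, in every dimension $n\ge2$. The optimal bound valid for all norms has order $m^2$. For maps with parametric representation, the bound fails on both standard domains in every degree $m\ge3$, which answers a question of Bracci and Roth.

## 1. Introduction

Let $B$ be the open unit ball of a norm on $\mathbb C^n$. We write $\mathbb D^n$ for the polydisc and $\mathbb B^n$ for the Euclidean ball. A holomorphic map $f:B\to\mathbb C^n$ is *normalized* if
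$$f(x)=x+P_2(x)+P_3(x)+\cdots,$$
with $P_m$ homogeneous of degree $m$. Let $S^*(B)$ be the class of normalized injective maps whose image is starlike about $0$. It is contained in the class $S^0(B)$ of maps with parametric representation, defined in Section 2.

For $x\neq0$, let $T(x)$ be the set of linear functionals $\ell$ with $\|\ell\|=1$ and $\ell(x)=\|x\|$. Put
$$\Gamma_m^*(B)=\sup\{|\ell(P_m(x))|: f\in S^*(B),\ \|x\|=1,\ \ell\in T(x)\},$$
and define $\Gamma^0_m(B)$ in the same way with $S^0(B)$. For $n=1$ both numbers equal $m$, by the theorems of Nevanlinna and de Branges. The following two statements are known as the Bieberbach conjecture in several complex variables.

**Conjecture A** (Gong [6]). If $f\in S^*(\mathbb D^n)$, then $\|P_m(x)\|_\infty\le m\|x\|_\infty^m$ for all $m\ge2$.

**Conjecture B** (Graham–Hamada–Kohr [7]). For every norm and every $m\ge2$, $\Gamma_m^*(B)\le m$.

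Bracci and Roth [3] asked whether the coefficient of $z_1^m$ in the first component of $f\in S^0(\mathbb B^2)$ has modulus at most $m$ when $m\ge3$. By unitary invariance, this asks whether $\Gamma_m^0(\mathbb B^2)\le m$.

### Previous results

The conjectures are true for $m=2$ [6, 7, 13]. For $m\ge 3$ they have been proved under additional hypotheses on $f$. See [10] for degree three on the polydisc, [11] for a weak version of the conjecture, and [15] for maps $f(x)=g(x)x$ with $g$ scalar.

Without such hypotheses, the growth theorem $\|f(x)\|\le\|x\|/(1-\|x\|)^2$ of [7] and Cauchy's estimate at radius $(m-1)/(m+1)$ give
$$\Gamma_m^*(B)\le\Gamma_m^0(B)\le \tfrac14e^2(m+1)^2. \tag{1}$$
Koebe-type maps give the lower bound $m$. I know of no previous example exceeding $m$, for any norm or degree. Both statements were still listed as conjectures in August 2026 [2].

Roper and Suffridge [14] showed that the *norm* of $P_2$ can exceed $2$ on $\mathbb B^2$. Their example contradicts neither conjecture, and it is the reason Conjecture B uses supporting functionals.

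### New results

**Theorem 1.** *Let $n\ge2$.*

*(a) We have*
$$\Gamma_3^*(\mathbb D^n)\ge\frac{16}9+\frac{128}{9\sqrt{135}}>3.$$
*For $n\ge4$, $\Gamma_3^*(\mathbb D^n)\ge109/35$.*

*(b) We have $\Gamma_3^*(\mathbb B^n)>3$.*

Thus Conjectures A and B fail in the first open degree and dimension. Conjecture B cannot be repaired by replacing $m$ with $Cm$, because (1) has the correct order.

**Theorem 2.** *Let $B_M\subset\mathbb C^{2M+1}$ be the unit ball of the norm*
$$\|(z,v)\|=\max\{|z_1|,\dots,|z_M|,\ |v_0|+|v_1|+\dots+|v_M|\}.$$
*For all $M\ge1$ and $m\ge2$,*
$$\Gamma_m^*(B_M)\ge Mm\left(1-130\sqrt{M/m}\right). \tag{2}$$
*Consequently, with the supremum taken over all finite-dimensional norms,*
$$\frac{m^2}{250000}\le\sup_B\Gamma_m^*(B)\le\frac{e^2(m+1)^2}4 .$$

**Theorem 3.** *For every $n\ge2$ and every $m\ge3$,*
$$\Gamma_m^0(\mathbb D^n)>m\qquad\text{and}\qquad\Gamma_m^0(\mathbb B^n)>m.$$

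### Method

The starting point is the key idea of Fontenele and Xavier [5]. They take a *normalized attractor*, that is, an attracting vector field with derivative $-I$ at its zero, and renormalize its flow by $e^t$. Their Lemma 2.1 recovers the second jet of the limit from that of the field, and they use this to transport Bieberbach's estimate to surfaces in $\mathbb R^n$.

We apply this renormalization to higher jets and design the attractor. From degree three on, an orbit can leave a complex line and feed back into it. This produces a term with no one-variable counterpart, and we make that term large. The correspondence between holomorphic attractors and starlike maps is classical [7, 16]. The new ingredients are the attractors themselves.

## 2. Attractors and their renormalized flows

Let $\mathcal M(B)$ be the set of normalized holomorphic maps $h=x+H_2+H_3+\cdots$ on $B$ such that
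$$\operatorname{Re}\ell(h(x))\ge0\qquad(x\in B\setminus\{0\},\ \ell\in T(x)).$$
This set is convex and invariant under conjugation by linear isometries.

On $\mathbb B^n$ the condition reads $\operatorname{Re}\langle h(x),x\rangle\ge0$. In a product with the maximum norm, each $\ell\in T(x)$ is a convex combination of supporting functionals of the components of largest norm. So the condition can be checked one factor at a time. On $\mathbb D^n$ it reads $\operatorname{Re}(\bar z_jh_j(z))\ge0$ whenever $|z_j|=\|z\|_\infty$.

The class $S^0(B)$ consists of the limits $f=\lim_{t\to\infty} e^t\varphi_t$, where
$$\dot\varphi_t=-h(\varphi_t,t),\qquad\varphi_0=\mathrm{id},$$
and $h(\cdot,t)\in\mathcal M(B)$ is measurable in $t$. We say that $h$ *generates* $f$. We include the proof of the following standard lemma.

**Lemma 4.** *Suppose $t\mapsto h(\cdot,t)\in\mathcal M(B)$ is piecewise constant, with finitely many pieces. Then $f=\lim e^t\varphi_t$ exists locally uniformly and is normalized and injective. If $h$ does not depend on $t$, then $f\in S^*(B)$ and*
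$$P_2=-H_2,\qquad P_3(x)=\tfrac12\big(DH_2(x)H_2(x)-H_3(x)\big). \tag{3}$$

*Proof.* First let $h$ be independent of $t$. If $\|x\|=r>0$ and $\ell\in T(x)$, the function $\ell(h(\zeta x/r))/\zeta$ has nonnegative real part on $\mathbb D$ and equals $1$ at $0$. Harnack's inequality gives $\operatorname{Re}\ell(h(x))\ge r(1-r)/(1+r)$.

The locally Lipschitz function $r(t)=\|\varphi_t(x)\|$ therefore satisfies $\dot r\le-r(1-r)/(1+r)$ almost everywhere. Hence $e^tr/(1-r)^2$ is nonincreasing. So the flow exists for all $t\ge0$, and $\varphi_t=O(e^{-t})$ locally uniformly. It follows that
$$\frac d{dt}(e^t\varphi_t)=e^t\big(\varphi_t-h(\varphi_t)\big)=O(e^{-t}).$$
Thus $f$ exists and is normalized.

The semigroup law gives $f\circ\varphi_t=e^{-t}f$, so $f(B)$ is starlike. The map $f$ is injective near $0$, all orbits tend to $0$, and each $\varphi_t$ is injective. Hence $f$ is injective. Differentiating at $t=0$ gives $Df\cdot h=f$, and comparing terms of degrees two and three gives (3).

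In the piecewise constant case, $f=e^T\tilde f\circ\varphi_T$, where $\tilde f$ is generated by the field used on the last interval $[T,\infty)$. ∎

The first identity in (3) is the holomorphic case of [5, Lemma 2.1].

**Notation.** We write $[F]_m$ for the coefficient of $\zeta^m$ in $F(\zeta)$, and
$$k(\zeta)=\frac{\zeta}{(1-\zeta)^2},\qquad W(\zeta)=\frac{1-\zeta}{1+\zeta},\qquad U=\frac1W,\qquad\kappa(\zeta)=\frac\zeta{(1+\zeta)^2}.$$
The *Koebe flow* $\zeta_t$ solves $\dot\zeta_t=-\zeta_tW(\zeta_t)$ with $\zeta_0=\zeta$. Since $\zeta Wk'=k$,
$$k(\zeta_t)=e^{-t}k(\zeta),\qquad e^t\zeta_t\to k(\zeta). \tag{4}$$

## 3. The polydisc: proof of Theorem 1(a)

### Two variables

The construction is modelled on Agler's realization formula for bounded functions on the bidisc [1]. The vectors
$$u=\tfrac13(1,2,2)^T,\qquad a=\tfrac13(-2,2,-1)^T,\qquad b=\tfrac13(-2,-1,2)^T$$
form an orthonormal basis of $\mathbb C^3$. Let $c=\sqrt{128/135}$ and $s=\sqrt{7/135}$. Define a unitary matrix $V$ by
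$$Vu=cu+isa,\qquad Vb=isu+ca,\qquad Va=b.$$
Then $u^TV=(cu+isb)^T$, so $u^TVu=c$ and $u^TV^2u=c^2$.

For $(z_1,z_2)\in\mathbb D^2$ put
$$\Delta=\operatorname{diag}(z_1,z_2,z_2),\qquad\xi=\tfrac13(z_1,2z_2,2z_1)^T,\qquad\eta=\tfrac13(z_1,2z_1,2z_2)^T,$$
and $E=(I-V\Delta)^{-1}V\eta$. For $|\lambda|=1$, define
$$h_1=z_1+2\xi^TE,\qquad h_2=z_2U(\lambda z_2),\qquad h_j=z_j\quad(j\ge3).$$

We claim that $h\in\mathcal M(\mathbb D^n)$. Only the condition on $h_1$ needs proof. Suppose $|z_1|=|z_2|=r<1$. Then $\Delta\bar\eta=\bar z_1\xi$ and $|\eta|=r$, where $|\cdot|$ is the Euclidean norm. Since $E=V(\Delta E+\eta)$,
$$|E|^2=r^2|E|^2+2\operatorname{Re}(\bar z_1\xi^TE)+r^2=r^2|E|^2+\operatorname{Re}(\bar z_1h_1).$$
Thus $\operatorname{Re}(\bar z_1h_1)\ge0$ when $|z_2|=|z_1|$. This function is harmonic in $z_2$, so it is also nonnegative when $|z_2|\le|z_1|$. This proves the claim.

The quadratic and cubic parts of $h_1$ are $H_2^1=2\xi^TV\eta$ and $H_3^1=2\xi^TV\Delta V\eta$. At $x=(1,1,0,\dots,0)$ we have $\xi=\eta=u$ and $\Delta=I$. So
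$$H_2^1(x)=2c,\qquad H_3^1(x)=2c^2,\qquad H_2^2(x)=2\lambda,$$
$$d:=\partial_2H_2^1(x)=\tfrac43\big((Vu)_2+(u^TV)_3\big)=\tfrac{16}9(c+is).$$
Euler's identity gives $\partial_1H_2^1(x)=4c-d$. By (3), the starlike map generated by $h$ satisfies
$$P_3^1(x)=c(4c-d)+\lambda d-c^2=\frac c9(11c-16is)+\lambda d.$$
Choose $\lambda$ so that the last two terms have the same argument. Since $121c^2+256s^2=128$,
$$|P_3^1(x)|=\frac{128}{9\sqrt{135}}+\frac{16}9 .$$
This exceeds $3$ because $128^2=16384>16335=11^2\cdot135$. The first coordinate functional belongs to $T(x)$, so the first assertion follows.

### Four variables

The Kaijser–Varopoulos polynomial
$$Q(w)=2(w_1^2+w_2^2+w_3^2)-(w_1+w_2+w_3)^2$$
has supremum norm $5$ on $\mathbb D^3$ [17]. Let $\omega=e^{2\pi i/3}$, $\psi=Q(z_2,\omega z_3,\omega^2z_4)/5$ and $r=5/7$. For $|\lambda_j|=1$, put
$$h_1=z_1U(rz_2)+\frac{(1-r^2)\psi}{(1-rz_2)^2},\qquad h_j=z_jU(\lambda_jz_j)\quad(j\ge2).$$
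We have $|\psi|\le\|z\|_\infty^2$, and
$$\operatorname{Re}U(r\zeta)\ge\frac{1-r^2}{|1-r\zeta|^2}\qquad(\zeta\in\mathbb D,\ 0<r<1). \tag{5}$$
Hence $h\in\mathcal M(\mathbb D^n)$.

At $x=(1,\dots,1)$ we have $\psi=0$, $\partial_2\psi=4/5$ and $|\partial_3\psi|=|\partial_4\psi|=4/5$. Choose each $\lambda_j$ so that $\lambda_j\partial_jH_2^1(x)\ge0$. Then (3) gives
$$P_3^1(x)=r^2+2r+\tfrac{12}5(1-r^2)=\tfrac{109}{35}.\qquad∎$$

## 4. The Euclidean ball: proof of Theorem 1(b)

Write points as $x=(z,y)\in\mathbb C\times\mathbb C^{n-1}$, and put $\sigma=\sum y_j^2$ and $Z=z/(1+z)$. Then $W(z)=1-2Z$, $\kappa(z)=Z-Z^2$ and $\operatorname{Re}Z<1/2$. The use of a quadratic term in $y$ below is in the spirit of Muir's extension operator [12].

**Lemma 5.** *Let $q,C,J$ be polynomials in $Z$ with $q(0)=1$. Suppose that, for $|z|<1$,*
$$|Z|^2+\operatorname{Re}q\ge|C-J\operatorname{Re}W|. \tag{6}$$
*Put $G=(1-Z)C-(1-Z)^2J$. Then*
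$$g(z,y)=\big(zW+C\sigma,\ (q+G\sigma)y\big)$$
*belongs to $\mathcal M(\mathbb B^n)$.*

*Proof.* We have $\operatorname{Re}W=(1-|z|^2)/|1+z|^2$ and
$$\bar zC+(1-|z|^2)G=\frac{1+\bar z}{1+z}\,(C-J\operatorname{Re}W).$$
On the unit sphere, where $y\ne0$, it follows that
$$\operatorname{Re}\langle g(x),x\rangle=|y|^2\big(|Z|^2+\operatorname{Re}q\big)+\operatorname{Re}\Big(\sigma\,\frac{1+\bar z}{1+z}(C-J\operatorname{Re}W)\Big).$$
This is nonnegative by (6), since $|\sigma|\le|y|^2$.

For such $x$, the function $\langle g(\zeta x),x\rangle/\zeta$ is holomorphic near $\overline{\mathbb D}$. Its real part is nonnegative on the unit circle, hence in the disc. So $\operatorname{Re}\langle g(x),x\rangle\ge0$ at all points of the ball with $y\neq0$, and everywhere by continuity. ∎

### Two attractors

Let $g_0$ be the field with $q=1-3Z+Z^2=W-\kappa$ and $C=J=0$. Condition (6) holds because its left side is $(1-\operatorname{Re}Z)(1-2\operatorname{Re}Z)$. The field $g_0$ generates one of the Roper–Suffridge-type extensions of $k$ studied in [8].

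For the second field, put
$$X=\tfrac45+\tfrac37Z+\tfrac67\bar Z,\qquad Y=\tfrac35+\tfrac27Z,$$
and let $g_1$ be given by
$$q=1+\tfrac{12}5Z+\tfrac{36}{49}Z^2,\qquad C=2Y\big(\tfrac{58}{35}-\tfrac37Z\big),\qquad J=\tfrac{12}7Y.$$
Expanding, and using $\operatorname{Re}W=1-Z-\bar Z$, we find
$$|Z|^2+\operatorname{Re}q=|X|^2+|Y|^2,\qquad C-J\operatorname{Re}W=2XY.$$
So (6) holds again.

### Rotating and averaging

Let $R_\alpha$ send $(z,y_1)$ to $(z\cos\alpha-y_1\sin\alpha,\ z\sin\alpha+y_1\cos\alpha)$ and fix the other coordinates. Put $g^\alpha=R_\alpha^{-1}\circ g\circ R_\alpha$. All our fields are tangent to the $(z,y_1)$-plane. We compute in that plane and write $y=y_1$.

For a field $h=(h_1,h_2)$, let $a$, $b$, $d$ be the coefficients of $z^2$, $z^3$, $zy$ in $h_1$. Let $c$ be the coefficient of $z^2$ in $h_2$. These numbers depend linearly on $h$, and (3) gives
$$\langle P_3(e_1),e_1\rangle=a^2-\tfrac12b+\tfrac12cd. \tag{7}$$

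For a field $g$ as in Lemma 5, write $q=1+q_1z+q_2z^2+\cdots$ and $C=C_0+C_1z+\cdots$. Its homogeneous parts are
$$H_2=(-2z^2+C_0y^2,\ q_1zy),\qquad H_3=(2z^3+C_1zy^2,\ q_2z^2y+G(0)y^3).$$
Set
$$L=3+C_0+q_1,\qquad N=4-C_1-q_2,\qquad S=1+C_0.$$
With $e=(\cos\alpha,\sin\alpha)$ and $e'=(-\sin\alpha,\cos\alpha)$, the four coefficients of $g^\alpha$ are, up to $O(\alpha^3)$,
$$\begin{aligned}
a&=\langle H_2(e),e\rangle=-2+L\alpha^2,& b&=\langle H_3(e),e\rangle=2-N\alpha^2,\\
c&=\langle H_2(e),e'\rangle=(L-S)\alpha,& d&=\langle DH_2(e)e',e\rangle=(L+S)\alpha.
\end{aligned}$$

For $g_0$ we have $q_1=-3$ and $q_2=4$, so $(L,N,S)=(0,0,1)$. For $g_1$ we have
$$q_1=\tfrac{12}5,\qquad q_2=-\tfrac{408}{245},\qquad C_0=\tfrac{348}{175},\qquad C_1=\tfrac{106}{245}.$$
From now on $L,N,S$ denote the values for $g_1$. In particular,
$$L=\tfrac{1293}{175}>7.388,\qquad N=\tfrac{1282}{245}>5.232.$$

Let $\theta=99/100$ and define
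$$h=\theta g_1^\alpha+(1-\theta)g_0^\beta,\qquad\beta=-\frac{\theta S}{1-\theta}\,\alpha .$$
By convexity, $h\in\mathcal M(\mathbb B^n)$. Up to $O(\alpha^3)$, its coefficients are
$$a=-2+\theta L\alpha^2,\qquad b=2-\theta N\alpha^2,\qquad c=d=\theta L\alpha.$$
By (7), the starlike map generated by $h$ satisfies
$$\langle P_3(e_1),e_1\rangle=3+\frac\theta2\big(\theta L^2-8L+N\big)\alpha^2+O(\alpha^3).$$
The function $\theta t^2-8t$ is increasing for $t\ge5$, so
$$\theta L^2-8L+N>0.99\,(7.388)^2-8(7.388)+5.232>0.16.$$
Thus $\langle P_3(e_1),e_1\rangle>3$ for all small $\alpha\ne0$. ∎

## 5. Quadratic growth: proof of Theorem 2

The coordinates $z_j$ will follow $M$ rotated copies of the Koebe flow. The coordinate $v_0$ is transferred rapidly to whichever $v_j$ has $z_j$ close to $1$. Each $v_j$ then acquires a coefficient close to $m$, and the $\ell^1$ norm adds these contributions.

Put $K=\sqrt{m/M}$. We may assume $K>130$, since otherwise (2) is trivial. Set
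$$\eta=\frac Km,\qquad r=\frac{1-\eta}{1+\eta},\qquad\rho=1-\frac1m.$$
Note that $M\eta=1/K$.

**Step 1: the attractor.** Define
$$A(\zeta)=\frac{1-r^2}{M(1-r\zeta)^2},\qquad p(z)=\frac1M\sum_{j=1}^MU(rz_j).$$
Let $-h$ be the vector field
$$\dot z_j=-z_jW(z_j),\qquad\dot v_0=-p(z)v_0,\qquad\dot v_j=-W(z_j)v_j+z_jA(z_j)v_0\qquad(1\le j\le M).$$
The map $h$ is normalized. By (5), $\operatorname{Re}p\ge\sum_j|A(z_j)|$.

A supporting functional of $v\neq0$ in $\ell^1$ has coefficients $\varepsilon_j$ with $|\varepsilon_j|\le1$ and $\varepsilon_jv_j=|v_j|$. Its value on the $v$-part of $h$ has real part at least
$$|v_0|\Big(\operatorname{Re}p-\sum_{j\ge1}|A(z_j)|\Big)+\sum_{j\ge1}|v_j|\operatorname{Re}W(z_j)\ge0.$$
The condition for the $z_j$ is immediate. So $h\in\mathcal M(B_M)$, and $h$ generates a map $f\in S^*(B_M)$.

**Step 2: restriction to a line.** Let $\omega=e^{2\pi i/M}$ and
$$x=(\omega,\omega^2,\dots,\omega^M;\ 1,0,\dots,0).$$
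Consider the orbit starting at $\zeta x$. Along it, $z_M(t)=\zeta_t$ and $\frac d{dt}(v_j/z_j)=A(z_j)v_0$. By (4), the $v_M$-component of $f(\zeta x)$ is $k(\zeta)\Theta(\zeta)$, where
$$\Theta(\zeta)=\int_0^\infty A(\zeta_t)v_0(t)\,dt.$$
The function $\Theta$ is holomorphic, and
$$|\Theta(\zeta)|\le\int_0^\infty(\operatorname{Re}p)\,|v_0|\,dt=|\zeta|.$$

Replacing $\zeta$ by $\omega^j\zeta$ permutes the $z$-coordinates and multiplies $v_0$ by $\omega^j$. Hence the $v_j$-component of $f(\zeta x)$ is $\omega^{-j}(k\Theta)(\omega^j\zeta)$.

Every functional $v_0+\sum_{j\ge1}\varepsilon_jv_j$ with $|\varepsilon_j|=1$ belongs to $T(x)$. Choosing the $\varepsilon_j$ to align arguments gives
$$\Gamma_m^*(B_M)\ge M\,\big|[k\Theta]_m\big|. \tag{8}$$

**Step 3: reduction to one value of $\Theta$.** The number $[k\Theta]_m/m$ is the mean over the unit circle of $\Theta$ times the Fejér kernel
$$F(w)=\frac{|1-w^m|^2}{m|1-w|^2}.$$
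We have $F\le m$ and $F\le4/(m|1-w|^2)$. The Poisson kernel at $\rho$ is at least $(1/m+m|1-w|^2)^{-1}$. So $F$ is at most five times that Poisson kernel. Applying this to the nonnegative bounded harmonic function $1-\operatorname{Re}\Theta$ gives
$$\operatorname{Re}[k\Theta]_m\ge m\big(1-5(1-\operatorname{Re}\Theta(\rho))\big). \tag{9}$$

**Step 4: the orbit with $\zeta=\rho$.** On this orbit $p$ is real, by conjugation symmetry. Both $v_0$ and $A(z_M)$ are positive. Put $U_j(t)=U(z_j(t))$. Since $U^2=1+4k$, (4) gives
$$U_j(t)^2=e^{-t}U_j(0)^2+1-e^{-t}. \tag{10}$$
Direct substitution gives
$$U(rz_j)=\frac{U_j+\eta}{1+\eta U_j},\qquad MA(z_j)=\frac{\eta(1+U_j)^2}{(1+\eta U_j)^2}. \tag{11}$$

We first bound the terms of $p$ with $j<M$. By (10) and the identity $2(\operatorname{Re}w)^2=|w^2|+\operatorname{Re}w^2$,
$$|U_j(t)|^2\le1+|U_j(0)|^2,\qquad\operatorname{Re}U_j(t)\le1+\operatorname{Re}U_j(0).$$
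Write $\rho=e^{-2\tau}$. Since $1/y\le\coth y\le1+1/y$ for $y>0$,
$$\frac1M\sum_{j<M}\operatorname{Re}U_j(0)=U(\rho^M)-\frac{U(\rho)}M=\coth(M\tau)-\frac{\coth\tau}M\le1.$$
Also $|1-\rho\omega^j|\ge\frac12(1+\rho)|1-\omega^j|$, so
$$\sum_{j<M}|U_j(0)|^2\le\sum_{j<M}\frac1{\sin^2(\pi j/M)}=\frac{M^2-1}3.$$
By (11), $\operatorname{Re}U(rz_j)\le2\operatorname{Re}U_j+\eta(1+|U_j|^2)$. Therefore
$$\frac1M\sum_{j<M}\operatorname{Re}U(rz_j(t))\le4+\eta\Big(2+\frac M3\Big)\le5.$$

Now let $j=M$ and $0\le t\le1$. By (10), $U_M\ge e^{-1/2}(2m-1)\ge m$, so $\eta U_M\ge K$. Then (11) gives
$$A(z_M)\ge\frac1{4M\eta}=\frac K4,\qquad
\frac{U(rz_M)}{MA(z_M)}=\frac{(U_M+\eta)(1+\eta U_M)}{\eta(1+U_M)^2}\le1+\frac1K.$$
Combining the last two displays, $p\le(1+21/K)A(z_M)$ for $0\le t\le 1$. Since $v_0(t)=\rho\exp(-\int_0^tp)$, integration over $[0,1]$ yields
$$\Theta(\rho)\ge\rho\,\frac{1-e^{-K/4}}{1+21/K}\ge1-\frac1m-\frac4K-\frac{21}K\ge1-\frac{26}K.$$
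Together with (8) and (9), this proves (2).

**Step 5: the supremum over norms.** If $m\ge40000$, take $M=\lfloor m/40000\rfloor\ge m/80000$. Then (2) gives
$$\Gamma_m^*(B_M)\ge\frac{0.35\,m^2}{80000}>\frac{m^2}{250000}.$$
For smaller $m$, the Koebe function gives $m\ge m^2/250000$. The upper bound is (1). ∎

## 6. Every degree: proof of Theorem 3

We perturb the Koebe flow on short time intervals, as in the needle variations of optimal control.

### The polydisc

Let $\lambda=e^{2\pi i/m}$, let $I\subset[0,\infty)$ be a bounded interval, and let $0<\varepsilon<1$. Take $h_2=z_2W(z_2)$, $h_j=z_j$ for $j\ge3$, and
$$h_1=\begin{cases}z_1\big((1-\varepsilon)W(z_2)+\varepsilon U(\lambda z_2)\big),&t\in I,\\ z_1W(z_2),&t\notin I.\end{cases}$$
These fields belong to $\mathcal M(\mathbb D^n)$. The generated map satisfies
$$f_1(\zeta,\zeta,0,\dots,0)=k(\zeta)\exp\Big(\varepsilon\int_I\big(U(-\zeta_t)-U(\lambda\zeta_t)\big)dt\Big).$$
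For $|w|=1$ put $F_w(t)=\operatorname{Re}[k(\zeta)U(w\zeta_t)]_m$. The real part of the $m$-th coefficient of the function above is
$$m+\varepsilon\int_I(F_{-1}-F_\lambda)\,dt+O(\varepsilon^2).$$
So it suffices to find an interval on which $F_{-1}>F_\lambda$.

We have $F_w(0)=|1+w+\dots+w^{m-1}|^2$. If $m$ is odd, then $F_{-1}(0)=1>0=F_\lambda(0)$.

If $m$ is even, both values vanish. Using $kW=\zeta/(1-\zeta^2)$, we get
$$F_w'(0)=-2\sum_{1\le j<m,\ j\text{ odd}}j\operatorname{Re}w^j.$$
Since $m\ge4$, we have $\lambda\neq-1$, and so $F_{-1}'(0)>F_\lambda'(0)$.

In both cases $F_{-1}(t)>F_\lambda(t)$ for small $t>0$. Hence $\Gamma_m^0(\mathbb D^n)>m$.

### The ball

The case $m=3$ follows from Theorem 1(b), so let $m\ge4$. Let $\chi$ be a real step function supported in $[0,T]$. With $g_0$ from Section 4, define
$$h(z,y,t)=\tfrac12W(z)\,(z,y)+\tfrac12g_0^{2\varepsilon\chi(t)}(z,y).$$
For each $t$ this field belongs to $\mathcal M(\mathbb B^n)$. We again work in the $(z,y_1)$-plane.

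With $(z',y')=R_\beta(z,y)$, we have
$$g_0^\beta(z,y)=W(z')\,(z,y)-\kappa(z')\,y'\,(\sin\beta,\cos\beta).$$
Using $zW'=-2\kappa$, we obtain
$$h_1=zW+\varepsilon\chi\kappa y+O_3,\qquad h_2=(W-\tfrac12\kappa)y-\varepsilon\chi z\kappa+O_2,$$
where $O_j=O((|\varepsilon|+|y|)^j)$.

Write $W_t=W(\zeta_t)$ and $\kappa_t=\kappa(\zeta_t)$. Then
$$\dot W_t=2\kappa_tW_t,\qquad\dot\kappa_t=\kappa_t(4\kappa_t-1). \tag{12}$$
The orbit of $(\zeta,0)$ satisfies $z=\zeta_t+O(\varepsilon^2)$ and $y=\varepsilon\zeta_tv+O(\varepsilon^2)$, where $\dot v=\kappa_t(\chi+v/2)$ and $v(0)=0$. By (12),
$$v(t)=\int_0^t\chi(s)\kappa_s\,W_t^{1/4}W_s^{-1/4}\,ds.$$
Along this orbit,
$$\frac d{dt}\big(e^tk(z)\big)=-\varepsilon^2k(\zeta)\,\frac{\chi(t)\kappa_tv(t)}{W_t}+O(\varepsilon^3).$$
These expansions are uniform for $|\zeta|\le1/2$ and $0\le t\le T$.

After time $T$, the coordinate $z$ follows the Koebe flow. So $f_1(\zeta,0)=e^Tk(z(T))$, and
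$$[f_1(\zeta,0)]_m=m-\varepsilon^2\iint_{s<t}\chi(s)\chi(t)\Phi(s,t)\,ds\,dt+O(\varepsilon^3),$$
where
$$\Phi(s,t)=\big[k\,\kappa_s\kappa_tW_s^{-1/4}W_t^{-3/4}\big]_m$$
is real and smooth.

Suppose that $\Gamma_m^0(\mathbb B^n)\le m$. Then the double integral is nonnegative for every $\chi$. Concentrating $\chi$ near $0$ and near a point $t>0$ shows that
$$\begin{pmatrix}\Phi(0,0)&\Phi(0,t)\\ \Phi(0,t)&\Phi(t,t)\end{pmatrix}\ \text{ is positive semidefinite.} \tag{13}$$
Put
$$\mu=\Big[\frac{k\kappa^2}W\Big]_m=\Big[\frac{\zeta^3}{(1-\zeta^2)^3}\Big]_m,\qquad
\nu=\Big[\frac{k\kappa^3}W\Big]_m=\Big[\frac{\zeta^4(1-\zeta)^2}{(1-\zeta^2)^5}\Big]_m.$$
By (12),
$$\Phi(0,0)=\mu,\qquad\partial_s\Phi(0,0)=-\mu+\tfrac72\nu,\qquad\partial_t\Phi(0,0)=-\mu+\tfrac52\nu.$$

If $m\ge4$ is even, then $\mu=0$ and $\nu>0$. So $\Phi(0,0)=0$, while $\Phi(0,t)\neq0$ for small $t>0$. This contradicts (13).

If $m\ge5$ is odd, then $\nu<0$. So for small $t>0$,
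$$\Phi(0,0)-2\Phi(0,t)+\Phi(t,t)=\nu t+O(t^2)<0.$$
This also contradicts (13). ∎

## 7. What remains open

Together with the known case $m=2$ and de Branges' theorem [4], Theorem 3 gives a complete answer for parametric representations. On $\mathbb D^n$ and $\mathbb B^n$, the bound $\Gamma_m^0\le m$ holds if and only if $n=1$ or $m=2$.

For starlike maps of these two domains, we have proved failure only in degree three. We do not determine the exact constants. In Theorem 2 the dimension needed for quadratic growth is proportional to $m$, and the growth order of $\Gamma_m^*(B)$ for a fixed ball remains open.
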